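\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\Cs}{C$^\ast$}
\newcommand{\Cl}{\mathrm{C}^\ast_\lambda}
\newcommand{\Cr}{\mathrm{C}^\ast_\rho}
\newcommand{\IK}{\mathbb K}
\newcommand{\IT}{\mathbb T}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\acts}{\curvearrowright}

\title[Nuclear semigroup \Cs-algebras]
{On nuclear semigroup \Cs-algebras and embeddings into amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

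\begin{document}
\begin{abstract}
We answer in the negative Li's question whether a subsemigroup of a group
with nuclear reduced \Cs-algebra embeds into an amenable group.
For every countable group $G$, we construct a quasi-lattice ordered monoid
whose left and right \Cs-algebras are both $\cO_\infty$, and such that every group containing it contains $G$.
When $G$ is finitely generated with solvable word problem, there is a finitely presented
example whose two \Cs-algebras are those of a free monoid of finite rank.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The \Cs-algebra $\Cl(P)$ generated by the left regular representation of a semigroup $P$
generalizes the classical Toeplitz algebra.
It was studied for quasi-lattice ordered groups by Nica \cite{Nic} and Laca--Raeburn \cite{LR},
and for general left cancellative semigroups by Li \cite{Li12}, \cite{Li13}.
For a group, nuclearity of this algebra is equivalent to amenability \cite{Lan}.
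The relation is less direct for semigroups.
For instance, the free monoid of rank $n\geq 2$ generates a free group,
while its \Cs-algebra is the nuclear Cuntz--Toeplitz algebra $\cE_n$ \cite{Cun}.
Amenable groups still account for this example.
Free monoids embed into solvable groups \cite{Hoc},
and $\Cl(P)$ is nuclear whenever $P$ embeds into \emph{some} amenable group.
Li asked whether this is the general explanation (see Chapter 5 of \cite{CELY}):
\emph{if $P$ embeds into a group and $\Cl(P)$ is nuclear, does $P$ embed into an amenable group?}

Nuclearity has been established or characterized for many classes of monoids,
among them Artin monoids \cite{CL}, \cite{LL}, monoids with controlled maps \cite{LR}, \cite{HNSY},
and certain one-relator monoids \cite{LOS}.
To our knowledge, Li's question is not answered in the literature.
Note that an embedding into an amenable group makes the \emph{right} semigroup \Cs-algebra $\Cr(P)$ nuclear as well.
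Thus the most cautious form of the question assumes that both algebras are nuclear.

In this article we show that even this form has a negative answer,
already for finitely presented quasi-lattice ordered monoids (Corollary \ref{Cor:Li}).
In fact, any prescribed countable group can be forced to lie in
\emph{every} group containing $P$, while both \Cs-algebras of $P$ are isomorphic to those of a free monoid
(Theorem \ref{Thm:main}).
Hence one cannot repair the statement by weakening amenability to exactness,
or to any other proper class of countable groups closed under subgroups.
We also show that embeddability into an amenable group is undecidable
among finitely presented monoids with these \Cs-algebras (Corollary \ref{Cor:undec}).

Our monoids are attached to free actions of groups $K$ on two-dimensional simplicial complexes
(Section \ref{Sec:monoid}).
They are equivariant versions of the interval monoids of Dehornoy--Wehrung \cite{DW} and Wehrung \cite{Weh},
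who used complexes to prescribe the universal groups of monoids.
Their defining relations do not overlap.
For this reason the gauge crossed product is AF, and the \Cs-algebra
depends only on the number of orbits of edges (Section \ref{Sec:algebra}).
On the other hand, inside a group the same relations reproduce the relations of $K$,
and an edge joining $v$ to $gv$ prevents the element $g\in K$ from being killed (Section \ref{Sec:embed}).

\section{Preliminaries}

All groups, monoids, and simplicial complexes are countable. Unit elements are denoted by $1$.

\subsection{Semigroup \Cs-algebras}\label{Subsec:sg}
Let $P$ be a submonoid of a group $\Gamma$.
The algebras $\Cl(P)$ and $\Cr(P)$ are generated on $\ell^2(P)$ by the isometries
\[\lambda_p\delta_x:=\delta_{px}\quad\text{and}\quad \rho_p\delta_x:=\delta_{xp}\qquad (p\in P),\]
respectively. Inversion gives $\Cr(P)\cong\Cl(P^{-1})$.

\begin{Def}[\cite{Nic}, see also \cite{CL}]
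The pair $(\Gamma,P)$ is \emph{quasi-lattice ordered} if $P\cap P^{-1}=\{1\}$ and,
for every $\gamma\in\Gamma$, the set $P\cap\gamma P$ is either empty or of the form $pP$ with $p\in P$.
\end{Def}

In this case a non-empty intersection $pP\cap qP$ has the form $rP$ for a unique $r=:p\vee q$, and
$\lambda_p^\ast\lambda_q=\lambda_{p^{-1}r}\lambda_{q^{-1}r}^\ast$.
When the intersection is empty, $\lambda_p^\ast\lambda_q=0$.
Hence the monomials $\lambda_p\lambda_q^\ast$ span a dense $\ast$-subalgebra of $\Cl(P)$.
They are linearly independent: apply a linear combination to $\delta_q$,
where $q$ is minimal for left divisibility among the second indices that occur.

\subsection{Cuntz--Toeplitz algebras}\label{Subsec:Cuntz}
For $n\in\{2,3,\ldots,\infty\}$, let $\cE_n$ be the universal \Cs-algebra of $n$ isometries with orthogonal ranges.
The Fock representation identifies it with the \Cs-algebra of the free monoid of rank $n$.
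One has $\cE_\infty=\cO_\infty$, and $\cE_n/\IK=\cO_n$ for finite $n$ \cite{Cun}.

We use the following case of the Kirchberg--Phillips theorem \cite{Kir}, \cite{Phi}.
Let $A$ be a unital, separable, nuclear, purely infinite simple \Cs-algebra satisfying the UCT.
Assume that $K_1(A)=0$ and that $[1]$ generates $K_0(A)$.
Then $A\cong\cO_\infty$ if $K_0(A)\cong\IZ$, and $A\cong\cO_n$ if $K_0(A)\cong\IZ/(n-1)\IZ$.

\subsection{Finite semigroups of partial isometries}
The next lemma is the usual M\"obius inversion for finite inverse semigroups (cf.~\cite{Ste}).
Its use in the K-theory of semigroup \Cs-algebras goes back to Cuntz--Echterhoff--Li (see \cite{CELY}).

\begin{Lem}\label{Lem:Mobius}
Let $\cS$ be a finite linearly independent set of partial isometries
such that $\cS\cup\{0\}$ is closed under products and adjoints.
Assume that the projections in $\cS$ commute, and that every $s\in\cS$ with $s^\ast s=ss^\ast$ is a projection.
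Choose one projection from each class of the equivalence relation $s^\ast s\sim ss^\ast$ $(s\in\cS)$.
Then the chosen projections give a basis of $K_0(\operatorname{span}\cS)$.
\end{Lem}
\begin{proof}
Below $e$ and $f$ range over the projections in $\cS$.
Put $\hat e:=e\prod_{f<e}(1-f)$.
These projections are mutually orthogonal, they are non-zero by linear independence,
and $e=\sum_{f\leq e}\hat f$.
For $s\in\cS$, the element $\hat s:=s\,\widehat{s^\ast s}$ is a partial isometry
from $\widehat{s^\ast s}$ to $\widehat{ss^\ast}$, and $s=\sum_{f\leq s^\ast s}\widehat{sf}$.
By assumption, $s$ is determined by $s^\ast s$ and $ss^\ast$.
Thus the elements $\hat s$ form a system of matrix units for $\operatorname{span}\cS$,
with one matrix block for each equivalence class.
Order the classes by the number of projections in $\cS$ below a representative.
Then $[e]=[\hat e]+\sum_{f<e}[\hat f]$ is a unitriangular change of basis.
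\end{proof}

\section{Monoids associated with simplicial actions}\label{Sec:monoid}

Let $X$ be a non-empty simplicial complex in which every simplex is a face of a triangle.
Denote by $\Sigma$ the set of its vertices, edges, and triangles, ordered by inclusion.
We call a simplicial action $K\acts X$ on such a complex \emph{admissible}
if $K$ acts freely on $\Sigma$.
Two faces of one simplex are allowed to lie in the same orbit. This will be essential in Section \ref{Sec:embed}.

Fix an admissible action and a set $U\subset\Sigma$ of orbit representatives.
Let $\Gamma$ be the free product of $K$ and the free group with basis $(t_u)_{u\in U}$.
Put $t_{gu}:=gt_u$ for $g\in K$ and $u\in U$, and
\[[\sigma,\tau]:=t_\sigma^{-1}t_\tau\in\Gamma\qquad(\sigma,\tau\in\Sigma).\]
Then $[g\sigma,g\tau]=[\sigma,\tau]$ and $[\sigma,\tau][\tau,\upsilon]=[\sigma,\upsilon]$.

\begin{Def}
We define $P=P(K,X)$ to be the submonoid of $\Gamma$ generated by the elements $[\sigma,\tau]$ with $\sigma<\tau$.
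\end{Def}

Let $|\cdot|\colon\Gamma\to\IZ$ be the homomorphism which vanishes on $K$ and satisfies $|t_\sigma|=\dim\sigma$.
It is positive on $P\setminus\{1\}$.
We say that an expression
\[[\sigma_1,\tau_1][\sigma_2,\tau_2]\cdots[\sigma_l,\tau_l]\]
is \emph{reduced} if $\sigma_i\neq\tau_i$ and $K\tau_i\neq K\sigma_{i+1}$ for all relevant $i$.
Adjacent factors with $K\tau_i=K\sigma_{i+1}$ can be merged into one.
Hence each element of $P$ has a reduced expression in which $\sigma_i<\tau_i$ for all $i$.
The following is an instance of the normal form in the universal group of a groupoid (cf.~\cite{Hig}, \cite{Weh}).

\begin{Lem}\label{Lem:nf}
The value of a reduced expression determines its length $l$ and the $K$-orbit of each pair $(\sigma_i,\tau_i)$.
\end{Lem}
\begin{proof}
Write $[\sigma_i,\tau_i]=t_{u_i}^{-1}k_it_{w_i}$, where $\sigma_i=g_iu_i$ and $\tau_i=g_ik_iw_i$ with $u_i,w_i\in U$.
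The triple $(u_i,k_i,w_i)$ determines the orbit of $(\sigma_i,\tau_i)$.
We have $w_i\neq u_{i+1}$, and $u_i\neq w_i$ whenever $k_i=1$.
Therefore, after the trivial $k_i$ are deleted, the concatenation is a reduced word in the free product.
\end{proof}

If two simplices $\sigma,\sigma'$ have a common upper bound, then they have a least one, denoted by $\sigma\vee\sigma'$.
Likewise, two simplices with a common face have a greatest common face.
Between a triangle and one of its vertices there are exactly two edges.

\begin{Rem}\label{Rem:sym}
These properties of the graded poset $\Sigma$ are invariant under reversing the order.
So is the fact that every edge lies strictly between two simplices.
Reversing the order replaces $P$ by $P^{-1}$.
Apart from the count \eqref{Eq:n} below, the proofs in this section and the next use no other properties of $\Sigma$.
Hence they apply to $P^{-1}$ as well.
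\end{Rem}

\begin{Prop}\label{Prop:ql}
Both $(\Gamma,P)$ and $(\Gamma,P^{-1})$ are quasi-lattice ordered.
\end{Prop}
\begin{proof}
It suffices to treat $P$. The homomorphism $|\cdot|$ shows that $P\cap P^{-1}=\{1\}$.

Let $\gamma=pq^{-1}$ with $p,q\in P$.
Removing the common final factors of the reduced expressions, write $p=p_1r$ and $q=q_1r$.
There are two cases. In the first, the juxtaposition of the expressions for $p_1$ and $q_1^{-1}$ is reduced.
In the second, one can write
\[p_1=p_2[\sigma,\tau],\quad q_1=q_2[\sigma',\tau],\quad\sigma\neq\sigma',\]
where the displayed factors are the last ones, and $\gamma=p_2[\sigma,\sigma']q_2^{-1}$ is reduced.
In both cases $\gamma$ has a reduced expression $\prod_i[\sigma_i,\tau_i]$ in which every $\sigma_i\vee\tau_i$ exists. Put
\[\gamma^+:=\prod_i[\sigma_i,\sigma_i\vee\tau_i]\in P.\]
By Lemma \ref{Lem:nf}, this element depends only on $\gamma$.
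It equals $p_1$ in the first case and $p_2[\sigma,\sigma\vee\sigma']$ in the second.
In either case $p\in\gamma^+P$ and $\gamma^{-1}\gamma^+\in P$.
As $p\in P\cap\gamma P$ was arbitrary, we obtain $P\cap\gamma P=\gamma^+P$.
\end{proof}

We next describe $P$ by words. With $v$ a vertex, $e$ an edge, and $\tau$ a triangle, put
\[\cA:=\{[v,e]:v<e\},\quad\cB:=\{[e,\tau]:e<\tau\},\quad\cC:=\{[v,\tau]:v<\tau\}.\]
We call the elements of $\cA\cup\cB$ \emph{letters}. They generate $P$, and every word for $p\in P$ has length $|p|$.
Each $c=[v,\tau]\in\cC$ has exactly two spellings
\begin{equation}\label{Eq:flip}
c=ab=a'b',\qquad a\neq a'\in\cA,\quad b\neq b'\in\cB,
\end{equation}
given by the two edges between $v$ and $\tau$.
We call an occurrence of such a spelling in a word a \emph{corner},
and its replacement by the other spelling a \emph{flip}.

\begin{Lem}\label{Lem:flip}
The following statements hold.
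\begin{enumerate}[\upshape(1)]
\item The corners of a word are disjoint. Two words represent the same element of $P$ if and only if
one is obtained from the other by flipping some of its corners.
In particular, the relations $ab=a'b'$ in \eqref{Eq:flip} give a presentation of $P$.
\item In \eqref{Eq:flip}, the pair $(a,a')$ determines $(b,b')$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1): Corners are disjoint because $\cA\cap\cB=\emptyset$.
Two adjacent letters $[\sigma,\tau]$, $[\sigma',\tau']$ form a corner exactly when $K\tau=K\sigma'$.
No letter ends at a vertex or starts at a triangle.
Hence merging each corner into an element of $\cC$ produces a reduced expression.
Now apply Lemma \ref{Lem:nf}.

(2): Fix a vertex $v$ in the orbit at which $a$ and $a'$ start.
As its stabilizer is trivial, there are unique edges $e,e'$ with $a=[v,e]$ and $a'=[v,e']$.
Then $b=[e,e\vee e']$ and $b'=[e',e\vee e']$.
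\end{proof}

Let $n=n(K,X)\in\{2,4,\ldots,\infty\}$ be twice the number of orbits of edges. Then $|\cA|=n$.
Both $|\cB|$ and $|\cC|$ are three times the number of orbits of triangles.
When $n$ is finite, Lemma \ref{Lem:flip} shows that $\cC$ is finite and that $P$ is finitely presented. In this case
\begin{equation}\label{Eq:n}
|\cA|+|\cB|-|\cC|=n.
\end{equation}
The left hand side is unchanged when the order of $\Sigma$ is reversed.

\section{On the gauge crossed products}\label{Sec:algebra}

We keep the notation of the previous section. Our goal here is the following theorem.
No assumption on the group $K$ is needed.

\begin{Thm}\label{Thm:algebra}
Let $K\acts X$ be an admissible action. Put $P=P(K,X)$ and $n=n(K,X)$. Then
\[\Cl(P)\cong\Cr(P)\cong\cE_n.\]
\end{Thm}

We first show that the crossed product by the gauge action is AF.
The point is that taking least common multiples can lengthen a word only by a letter from $\cB$,
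after which it cannot be lengthened in this way again.

We call a set $L$ of letters \emph{saturated} if $a,a'\in L$ implies $b,b'\in L$ in \eqref{Eq:flip}.
By Lemma \ref{Lem:flip} (2), any finite set of letters becomes saturated after finitely many letters from $\cB$ are added.
Denote by $P_L$ the submonoid generated by $L$.
Flips preserve the type, $\cA$ or $\cB$, of the letter in each position.
Hence it makes sense to say that an element of $P\setminus\{1\}$ \emph{ends in} $\cA$ or in $\cB$.

\begin{Lem}\label{Lem:join}
Let $L$ be saturated. Let $p,q\in P_L$ satisfy $|p|\leq|q|$ and $pP\cap qP\neq\emptyset$.
Then one of the following holds.
\begin{enumerate}[\upshape(1)]
\item $q\in pP_L$.
\item $|p|=|q|$, both $p$ and $q$ end in $\cA$, and $p\vee q=pb=qb'$ for some $b,b'\in L\cap\cB$.
\end{enumerate}
\end{Lem}
\begin{proof}
Choose words $u$ and $w$ over $L$ for $p$ and $q$.
Choose words $u'$ and $w'$ such that $uu'$ and $ww'$ represent the same element.
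Among the flips which turn $ww'$ into $uu'$, perform only those that meet the first $|p|$ positions.
The resulting word begins with $u$ and agrees with $ww'$ after position $|p|+1$.
If the letter in position $|p|+1$ has changed, then the flip responsible for this exchanges two letters of $L\cap\cA$ in position $|p|$.
By saturation, the old and the new letter in position $|p|+1$ then both lie in $L\cap\cB$.

When $|p|<|q|$, all the performed flips take place inside $w$, and we obtain (1).
When $|p|=|q|$ and $p\neq q$, there must be a flip in positions $|p|$ and $|p|+1$.
Thus $p$ and $q$ end in $\cA$, and $pb=qb'$ with $b,b'\in L\cap\cB$.
Since $p\vee q$ divides this element and $|p\vee q|>|p|$, we obtain (2).
\end{proof}

\begin{Prop}\label{Prop:K}
The \Cs-algebra $A:=\Cl(P)$ is nuclear and satisfies the UCT.
Moreover $K_1(A)=0$, and $K_0(A)\cong\IZ$ is generated by $[1]$.
\end{Prop}
\begin{proof}
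The gauge action $\IT\acts A$, given by $\lambda_p\mapsto z^{|p|}\lambda_p$, is implemented by
the unitaries $\delta_x\mapsto z^{|x|}\delta_x$.
We identify $B:=A\rtimes\IT$ with the fixed point algebra in $A\otimes\IK(\ell^2(\IZ))$
of the tensor product of the gauge action and the action $e_{j,k}\mapsto z^{k-j}e_{j,k}$.
Thus $B$ is the closed span of the linearly independent partial isometries
\[s(p,q;m):=\lambda_p\lambda_q^\ast\otimes e_{m+|p|,\,m+|q|}\qquad(p,q\in P,\ m\in\IZ).\]
Note that $s(p,q;m)^\ast=s(q,p;m)$.

For a finite saturated set $L$ and an integer $N\geq0$, let $\cS_{L,N}$ be the set of those
$s(p,q;m)$ which satisfy the following conditions:
\begin{itemize}
\item $p,q\in P_L$, and both $m+|p|$ and $m+|q|$ are at most $N$;
\item either $m\geq-N$, or $m=-N-1$ and both $p$ and $q$ end in $\cB$.
\end{itemize}
These sets are finite and self-adjoint. They form a directed family which exhausts all the $s(p,q;m)$.

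We claim that $\cS_{L,N}\cup\{0\}$ is closed under products.
Consider a non-zero product $s(p,q;m)s(p',q';m')$ of two of its elements.
Then $m+|q|=m'+|p'|$ and $qP\cap p'P\neq\emptyset$.
By taking adjoints, we may assume that $|q|\leq|p'|$. Apply Lemma \ref{Lem:join} to $q$ and $p'$.

In case (1), write $p'=qx$ with $x\in P_L$. The product is $s(px,q';m')$.
Suppose that $m'=-N-1$, so that $p'$ and $q'$ end in $\cB$.
If $x\neq1$, then $x$ ends in $\cB$. If $x=1$, then $m=m'$ and $p$ ends in $\cB$.
Either way $px$ ends in $\cB$.
In case (2), we have $m=m'$, and $m\geq-N$ because $q$ ends in $\cA$.
The product is $s(pb,q'b';m-1)$ with $b,b'\in L\cap\cB$.
In both cases the matrix unit of the product is $e_{m+|p|,\,m'+|q'|}$.
Hence the product lies in $\cS_{L,N}$, which proves the claim.

It follows that $B$ is AF. The projections among our partial isometries are the $s(p,p;m)$.
They commute, and the equivalence classes under $s^\ast s\sim ss^\ast$ are indexed by $m$.
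We apply Lemma \ref{Lem:Mobius} to each $\cS_{L,N}$ and pass to the limit.
This shows that $K_0(B)$ is the free abelian group with basis $([1\otimes e_{m,m}])_{m\in\IZ}$.

Takai duality identifies the inclusion $B\subset A\otimes\IK(\ell^2(\IZ))$ with $B\subset B\rtimes\IZ$,
where $\IZ$ acts by conjugation with the bilateral shift.
Hence $A$ is nuclear and satisfies the UCT \cite{RS}.
Since this action shifts the above basis of $K_0(B)$,
the Pimsner--Voiculescu sequence \cite{PV} gives the statement on K-theory.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:algebra}]
By Remark \ref{Rem:sym}, it suffices to consider $A=\Cl(P)$.
For $p\in P\setminus\{1\}$ with reduced expression $[\sigma_1,\tau_1]\cdots[\sigma_l,\tau_l]$,
put $\alpha(p):=K\sigma_1$ and $\omega(p):=K\tau_l$.
Observe that $\alpha(px)=\alpha(p)$ for all $x\in P$.

\emph{The case $n=\infty$} (cf.~\cite{Lac}).
Choose letters $b_k\in\cB$ for which the orbits $\alpha(b_k)$ are distinct.
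For each $p\neq1$, we have $\lambda_{b_k}^\ast\lambda_p=0$ for all large $k$.
By checking on monomials, we obtain
\[\lambda_{b_k}^\ast y\lambda_{b_k}\to\langle y\delta_1,\delta_1\rangle1\quad\text{in norm, for every }y\in A.\]
Given a non-zero positive $x\in A$, choose $p\in P$ with $\langle x\delta_p,\delta_p\rangle>0$,
and apply this to $y=\lambda_p^\ast x\lambda_p$. We find $d\in A$ with $d^\ast xd=1$.
Thus $A$ is purely infinite simple.
Proposition \ref{Prop:K} and Section \ref{Subsec:Cuntz} yield $A\cong\cO_\infty$.

\emph{The case $n<\infty$.}
Put $\cF:=\cA\cup\cB\cup\cC$, a finite set.
For $o\in\Sigma/K$, let $Q_o\in A$ be the supremum of the commuting projections
$\lambda_f\lambda_f^\ast$ with $f\in\cF$ and $\alpha(f)=o$. For $f\in\cF$, put
\[S_f:=\lambda_f(1-Q_{\omega(f)}).\]
This operator sends $\delta_x$ to $\delta_{fx}$ if prefixing $f$ to the reduced expression of $x$ gives a reduced expression,
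and to $0$ otherwise. Let $E$ be the projection onto $\mathbb C\delta_1$. By Lemma \ref{Lem:nf}, with $h$ ranging over $\cF$,
\[1=E+\sum_{h}S_hS_h^\ast,\qquad
S_f^\ast S_f=E+\sum_{\alpha(h)\neq\omega(f)}S_hS_h^\ast,\]
\[\lambda_f=S_f+\sum_{\alpha(h)=\omega(f)}S_{fh}S_h^\ast.\]
In particular $E\in A$, and hence $\IK:=\IK(\ell^2(P))\subset A$.
The non-zero algebra $A/\IK$ is generated by a Cuntz--Krieger family for the $\{0,1\}$-matrix $M$
with $M(f,h)=1$ exactly when $\omega(f)\neq\alpha(h)$.
For $c\in\cC$, we have $M(f,c)=M(c,h)=1$ for all $f,h\in\cF$.
Thus $M$ is irreducible and is not a permutation matrix.
It follows that $A/\IK$ is purely infinite simple \cite{CK}.

If the reduced expression of $x\in P\setminus\{1\}$ begins with a letter,
then $x$ has one left divisor in $\cA\cup\cB$ and none in $\cC$.
Otherwise it has two in $\cA\cup\cB$ and one in $\cC$. Therefore
\[E=1-\sum_{f\in\cA\cup\cB}\lambda_f\lambda_f^\ast+\sum_{c\in\cC}\lambda_c\lambda_c^\ast,\]
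and $[E]=(1-n)[1]$ in $K_0(A)$ by \eqref{Eq:n}.
By Proposition \ref{Prop:K}, the map $K_0(\IK)\to K_0(A)$ is injective.
The six-term sequence and Section \ref{Subsec:Cuntz} now give $A/\IK\cong\cO_n$.

Lift the row of canonical generators of $\cO_n$ to a row $W$ over $A$,
regarded as an essentially unitary operator $\ell^2(P)^{\oplus n}\to\ell^2(P)$.
After a compact perturbation, $W$ is an isometry or a coisometry. In $K_0(A)$ we have
\[[1-WW^\ast]-[1-W^\ast W]=(1-n)[1]=[E].\]
By the injectivity just noted, $W$ is an isometry and $1-WW^\ast$ has rank one.
Its entries thus define a representation $\pi$ of $\cE_n$ with $A=\pi(\cE_n)+\IK$.
By the Wold decomposition, $\pi$ is the direct sum of one copy of the Fock representation
and a (possibly zero) representation factoring through $\cO_n$.
By Voiculescu's theorem \cite{Voi}, $\pi$ is unitarily equivalent to the Fock representation modulo compact operators.
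Hence $A\cong\cE_n$.
\end{proof}

\section{Embeddings into groups}\label{Sec:embed}

\subsection{A criterion for embeddability}
For an admissible action $K\acts X$, put
\[\Delta(K,X):=\{g\in K:\{v,gv\}\text{ is an edge of }X\text{ for some vertex }v\}.\]
This set controls the groups into which $P(K,X)$ embeds.

\begin{Thm}\label{Thm:criterion}
Let $K\acts X$ be an admissible action with $X$ simply connected.
Put $P=P(K,X)$ and $\Delta=\Delta(K,X)$. Let $H$ be a group.
\begin{enumerate}[\upshape(1)]
\item If $P$ embeds into $H$, then there is a homomorphism $\psi\colon K\to H$ with $\Delta\cap\ker\psi=\emptyset$.
\item If there is such a homomorphism, then $P$ embeds into a semidirect product $M\rtimes(H\times\IZ)$ with $M$ abelian.
\end{enumerate}
In particular, $P$ embeds into an amenable group if and only if
$K$ has an amenable quotient in which no element of $\Delta$ is trivial.
\end{Thm}
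\begin{proof}
(1): Let $\varphi\colon P\to H$ be an embedding.
The barycentric subdivision of $X$ has vertex set $\Sigma$, and its simplices are the chains in $\Sigma$.
Label its edge $\sigma<\tau$ by $\varphi([\sigma,\tau])$.
The product of the labels around each of its triangles is trivial.
By simple connectivity, there is a map $f\colon\Sigma\to H$ with
\[\varphi([\sigma,\tau])=f(\sigma)^{-1}f(\tau)\qquad(\sigma<\tau).\]
Let $g\in K$. Since the labels are $K$-invariant and $X$ is connected,
$\psi(g):=f(g\sigma)f(\sigma)^{-1}$ does not depend on $\sigma$.
This defines a homomorphism $\psi$.
Suppose that $e=\{v,gv\}$ is an edge. By Lemma \ref{Lem:nf}, $[v,e]\neq[gv,e]$.
As $\varphi$ is injective, $f(v)\neq f(gv)$. Thus $\psi(g)\neq1$.

(2): We use a variant of the Magnus embedding \cite{Mag}.
Put $R:=H\times\IZ$. Define $\pi\colon\Gamma\to R$ by
$\pi(g)=(\psi(g),0)$ for $g\in K$ and $\pi(t_u)=(1,\dim u)$ for $u\in U$.
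Let $M$ be the permutation module $\IZ[R\times U]$.
For $\sigma=gu$, let $\xi_\sigma\in M$ be the basis element $(\pi(g),u)$.
Define $\Phi\colon\Gamma\to M\rtimes R$ by
\[\Phi(g):=(0,\pi(g)),\qquad\Phi(t_u):=(\xi_u,\pi(t_u)).\]
Let $p\in P\setminus\{1\}$ have the reduced expression $[\sigma_1,\tau_1]\cdots[\sigma_l,\tau_l]$.
The $M$-coordinate of $\Phi(p)$ is
\[\sum_{i=1}^lr_i(\xi_{\tau_i}-\xi_{\sigma_i}),\qquad
r_i:=\pi([\sigma_1,\tau_1]\cdots[\sigma_{i-1},\tau_{i-1}]t_{\sigma_i}^{-1}).\]
We show that it is non-zero and determines $[\sigma_1,\tau_1]$.
Induction on the length of reduced expressions then shows that $\Phi|_P$ is injective.

Grade $M$ by the $\IZ$-coordinate of $R$. The $i$-th summand is homogeneous of some degree $m_i$, and
\[m_{i+1}-m_i=\dim\tau_i-\dim\sigma_{i+1}\geq0.\]
If $m_2=m_1$, then $\tau_1$ and $\sigma_2$ are edges in distinct orbits, $\sigma_1$ is a vertex, and $\tau_2$ is a triangle.
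In that case $m_i>m_1$ for $i\geq3$.
Hence the component of lowest degree consists of the first summand or of the first two, and there is no cancellation in it.
Among its negative terms, $-r_1\xi_{\sigma_1}$ is the one whose $U$-coordinate has the least dimension.
The same rule singles out $r_1\xi_{\tau_1}$ among the positive terms.
Writing $\sigma_1=gu$ and $\tau_1=hw$ with $u,w\in U$, we thus recover $u$, $w$, and $\psi(g^{-1}h)$.

After a translation, any other candidate for the first factor has the form $[k\sigma_1,\tau_1]$,
where $k\sigma_1<\tau_1$ and $\psi(k)=1$.
If $k\neq1$, then $k$ moves a vertex of $\sigma_1$ to a different vertex of $\tau_1$, so that $k\in\Delta$.
This contradicts the assumption on $\psi$.
\end{proof}

The set $\Delta(K,X)$ can be prescribed almost arbitrarily.

\begin{Lem}\label{Lem:complex}
Let $K$ be a group. Let $S\subset K$ satisfy $s^2\neq1$ for all $s\in S$.
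Then there is an admissible action $K\acts X$ on a simply connected complex
such that $\Delta(K,X)$ is the set of conjugates of elements of $S\cup S^{-1}$.
One can arrange that $n(K,X)=\infty$ if $S$ is infinite, and that $n(K,X)<\infty$ if $S$ is finite and $K$ is finitely presented.
\end{Lem}
\begin{proof}
We may assume that $S\cap S^{-1}=\emptyset$.
Take a connected two-dimensional simplicial complex $Y$ with fundamental group $K$, finite if $K$ is finitely presented.
By attaching triangles with one new vertex, we may assume that every simplex is a face of a triangle.
Let $X_0$ be the universal cover of $Y$.
The action $K\acts X_0$ is admissible. Since $Y$ is simplicial, $\Delta(K,X_0)=\emptyset$.

Fix a vertex $v$ of $X_0$. For each $s\in S$, choose an edge path in $X_0$ from $v$ to $sv$.
For $g\in K$ and $s\in S$, add a new edge $\{gv,gsv\}$.
These edges are distinct, because $s^2\neq1$ and $S\cap S^{-1}=\emptyset$.
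Together with the $g$-translate of the chosen path, each new edge forms a closed edge path
$x_1,\ldots,x_l,x_{l+1}=x_1$ with $l\geq3$.
Attach a disc along it, using new vertices $y_1,\ldots,y_l,z$ and the triangles
\[\{x_i,x_{i+1},y_i\},\quad\{x_{i+1},y_i,y_{i+1}\},\quad\{y_i,y_{i+1},z\}\qquad(i\in\IZ/l\IZ).\]
The result is a simplicial complex $X$, and $K$ permutes the new simplices freely.
Each new edge occurs in the boundary of exactly one disc, and only once.
Hence $X$ deformation retracts onto $X_0$.
The only edges with both ends in one orbit are the $\{gv,gsv\}$, and $gsg^{-1}$ sends $gv$ to $gsv$.
This gives the description of $\Delta(K,X)$.
Finally, each $s\in S$ contributes a finite non-zero number of orbits of edges.
\end{proof}

\subsection{Consequences}
We now combine the above results.

\begin{Thm}\label{Thm:main}
Let $G$ be a countable group. Then there are a group $\Gamma$, a submonoid $P\subset\Gamma$,
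and $n\in\{2,3,\ldots,\infty\}$ with the following properties.
\begin{itemize}
\item Both $(\Gamma,P)$ and $(\Gamma,P^{-1})$ are quasi-lattice ordered.
\item $\Cl(P)\cong\Cr(P)\cong\cE_n$.
\item Every group into which $P$ embeds contains a copy of $G$.
\end{itemize}
One can always take $n=\infty$.
When $G$ is finitely generated with solvable word problem, one can instead take $n$ finite and $P$ finitely presented.
\end{Thm}
\begin{proof}
We take $P=P(K,X)$, where $X$ is given by Lemma \ref{Lem:complex} for a suitable pair $(K,S)$.
The first two properties then follow from Proposition \ref{Prop:ql} and Theorem \ref{Thm:algebra}.
By Theorem \ref{Thm:criterion} (1), the third holds as soon as $G\subset K$
and every normal subgroup $N\lhd K$ disjoint from $S$ meets $G$ trivially.

Put $G_1:=G\ast\langle z\rangle$, where $z$ has infinite order.
For the general statement, let $K:=G_1$ and let $S$ be the set of its elements of infinite order.
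If $1\neq g\in N\cap G$, then $gzgz^{-1}\in N\cap S$. Hence $(K,S)$ is as required.

Now assume that $G$ is finitely generated with solvable word problem. Then so is $G_1$.
By the Boone--Higman theorem \cite{BH}, there are a finitely presented group $K$ and a simple group $\Lambda$
with $G_1\subset\Lambda\subset K$. Put $S:=\{z\}$.
If $N\lhd K$ does not contain $z$, then $N\cap\Lambda$ is trivial, and hence so is $N\cap G$.
In this case $n(K,X)$ is finite, so $P$ is finitely presented.
\end{proof}

Taking $G$ to be the free group of rank two, we obtain the answer to Li's question.

\begin{Cor}\label{Cor:Li}
There is a finitely presented monoid $P$ which embeds into a group, for which both $\Cl(P)$ and $\Cr(P)$ are nuclear,
and which embeds into no amenable group.
\end{Cor}

Exactness passes to subgroups, and there are non-exact groups \cite{Gro}, \cite{Osa}. Thus we also obtain the following.

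\begin{Cor}
There is a submonoid $P$ of a group with $\Cl(P)\cong\Cr(P)\cong\cO_\infty$ which embeds into no exact group.
\end{Cor}

Our last application uses both parts of Theorem \ref{Thm:criterion}.

\begin{Cor}\label{Cor:undec}
No algorithm decides whether a finitely presented monoid embeds into an amenable group,
even when the monoid is known to embed into a group and both of its \Cs-algebras are known to be Cuntz--Toeplitz algebras.
\end{Cor}
\begin{proof}
Let $G$ be a finitely presented solvable group with unsolvable word problem \cite{Kha}.
Thompson's group $V$ is finitely presented, simple, and non-amenable (see \cite{CFP}).
Fix $z\in V$ of infinite order, and put $K:=G\times V$.
Given a word $w$ in the generators of $G$, apply Lemma \ref{Lem:complex} to $S=\{(w,z)\}$, and let $P_w$ be the resulting monoid.
The orbits of simplices and their incidences are obtained by attaching a loop and a triangulated disc
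to the fixed finite complex $Y$, along an edge loop read off from $(w,z)$.
Hence the finite presentation of $P_w$ in Lemma \ref{Lem:flip} is computable from $w$.

Every homomorphism from $K$ to an amenable group kills $V$, and $K/V\cong G$ is amenable.
By Theorem \ref{Thm:criterion}, $P_w$ embeds into an amenable group if and only if $w\neq1$ in $G$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BH} W.~W.~Boone, G.~Higman, \emph{An algebraic characterization of groups with soluble word problem.} J. Austral. Math. Soc. 18 (1974), 41--53.
\bibitem{CFP} J.~W.~Cannon, W.~J.~Floyd, W.~R.~Parry, \emph{Introductory notes on Richard Thompson's groups.} Enseign. Math. 42 (1996), 215--256.
\bibitem{CL} J.~Crisp, M.~Laca, \emph{On the Toeplitz algebras of right-angled and finite-type Artin groups.} J. Aust. Math. Soc. 72 (2002), 223--245.
\bibitem{Cun} J.~Cuntz, \emph{Simple \Cs-algebras generated by isometries.} Comm. Math. Phys. 57 (1977), 173--185.
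\bibitem{CELY} J.~Cuntz, S.~Echterhoff, X.~Li, G.~Yu, \emph{K-theory for group \Cs-algebras and semigroup \Cs-algebras.} Oberwolfach Seminars 47, Birkh\"auser, 2017.
\bibitem{CK} J.~Cuntz, W.~Krieger, \emph{A class of \Cs-algebras and topological Markov chains.} Invent. Math. 56 (1980), 251--268.
\bibitem{DW} P.~Dehornoy, F.~Wehrung, \emph{Multifraction reduction III: the case of interval monoids.} J. Comb. Algebra 1 (2017), 341--370.
\bibitem{Gro} M.~Gromov, \emph{Random walk in random groups.} Geom. Funct. Anal. 13 (2003), 73--146.
\bibitem{Hig} P.~J.~Higgins, \emph{Notes on categories and groupoids.} Van Nostrand Reinhold, 1971.
\bibitem{Hoc} M.~Hochster, \emph{Subsemigroups of amenable groups.} Proc. Amer. Math. Soc. 21 (1969), 363--364.
\bibitem{HNSY} A.~an Huef, B.~Nucinkis, C.~F.~Sehnem, D.~Yang, \emph{Nuclearity of semigroup \Cs-algebras.} J. Funct. Anal. 280 (2021), 108793.
\bibitem{Kha} O.~Kharlampovich, \emph{A finitely presented solvable group with unsolvable word problem.} Izv. Akad. Nauk SSSR Ser. Mat. 45 (1981), 852--873.
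\bibitem{Kir} E.~Kirchberg, \emph{The classification of purely infinite \Cs-algebras using Kasparov's theory.} Preprint, 1994.
\bibitem{Lac} M.~Laca, \emph{Purely infinite simple Toeplitz algebras.} J. Operator Theory 41 (1999), 421--435.
\bibitem{LL} M.~Laca, B.~Li, \emph{Amenability and functoriality of right-LCM semigroup \Cs-algebras.} Proc. Amer. Math. Soc. 148 (2020), 5209--5224.
\bibitem{LR} M.~Laca, I.~Raeburn, \emph{Semigroup crossed products and the Toeplitz algebras of nonabelian groups.} J. Funct. Anal. 139 (1996), 415--440.
\bibitem{Lan} E.~C.~Lance, \emph{On nuclear \Cs-algebras.} J. Funct. Anal. 12 (1973), 157--176.
\bibitem{Li12} X.~Li, \emph{Semigroup \Cs-algebras and amenability of semigroups.} J. Funct. Anal. 262 (2012), 4302--4340.
\bibitem{Li13} X.~Li, \emph{Nuclearity of semigroup \Cs-algebras and the connection to amenability.} Adv. Math. 244 (2013), 626--662.
\bibitem{LOS} X.~Li, T.~Omland, J.~Spielberg, \emph{\Cs-algebras of right LCM one-relator monoids and Artin--Tits monoids of finite type.} Comm. Math. Phys. 381 (2021), 1263--1308.
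\bibitem{Mag} W.~Magnus, \emph{On a theorem of Marshall Hall.} Ann. of Math. 40 (1939), 764--768.
\bibitem{Nic} A.~Nica, \emph{\Cs-algebras generated by isometries and Wiener--Hopf operators.} J. Operator Theory 27 (1992), 17--52.
\bibitem{Osa} D.~Osajda, \emph{Small cancellation labellings of some infinite graphs and applications.} Acta Math. 225 (2020), 159--191.
\bibitem{Phi} N.~C.~Phillips, \emph{A classification theorem for nuclear purely infinite simple \Cs-algebras.} Doc. Math. 5 (2000), 49--114.
\bibitem{PV} M.~Pimsner, D.~Voiculescu, \emph{Exact sequences for K-groups and Ext-groups of certain cross-product \Cs-algebras.} J. Operator Theory 4 (1980), 93--118.
\bibitem{RS} J.~Rosenberg, C.~Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized K-functor.} Duke Math. J. 55 (1987), 431--474.
\bibitem{Ste} B.~Steinberg, \emph{M\"obius functions and semigroup representation theory.} J. Combin. Theory Ser. A 113 (2006), 866--881.
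\bibitem{Voi} D.~Voiculescu, \emph{A non-commutative Weyl--von Neumann theorem.} Rev. Roumaine Math. Pures Appl. 21 (1976), 97--113.
\bibitem{Weh} F.~Wehrung, \emph{Gcd-monoids arising from homotopy groupoids.} Semigroup Forum 97 (2018), 493--522.
\end{thebibliography}
\end{document}
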